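\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{introth}{Theorem}
\newtheorem{introcor}[introth]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{intrormk}[introth]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\def\P{\mathbb P}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\G{\mathcal G}\def\A{\mathcal A}\def\SS{\mathfrak S}

\begin{document}
\title[The net of symmetric quartics]{Automorphism groups of the Enriques surfaces in the net of symmetric quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be the Enriques quotient of the quartic surface $s_2^2=ks_4+ls_1s_3$. Mukai and Ohashi computed $\Aut(S)$ for $l=0$. We give generators and relations for every $(k,l)$, in every characteristic other than two. Outside nine explicit curves the group is constant, and is generated by $\SS_4$ and five involutions. Each curve adds at most five relations, and at three points one more generator is needed.
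\end{abstract}

Barth and Peters \cite{BP} identified the automorphism group of a very general Enriques surface with a congruence subgroup, and the finite automorphism groups are classified \cite{Ko}. Between these extremes, few groups are known by generators and relations. Mukai and Ohashi \cite{MO} obtained such a description along one line in a two-parameter family of surfaces. Here we determine the group at every point of that family.

The ground field is algebraically closed of characteristic $\neq2$, and $\omega$ is a primitive cube root of unity. Let $s_d$ be the elementary symmetric polynomials in $x_1,\dots,x_4$, and let $X$ be the minimal resolution of
\begin{equation}\label{net}
\{s_2^2=ks_4+ls_1s_3\}\subset\P^3,\qquad (k-4)(k+4l)(k+16l-36)\neq0 .
\end{equation}
The inequality is assumed throughout. It says that $\varepsilon\colon(x_i)\mapsto(1/x_i)$ acts freely on $X$, so that $S=X/\varepsilon$ is an Enriques surface. The projections from the coordinate points give involutions $\sigma_1,\dots,\sigma_4$ of $S$, and hence a homomorphism
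\begin{equation}\label{hom}
\SS_4\ltimes C_2^{*4}\longrightarrow\Aut(S).
\end{equation}
The main theorem of \cite{MO} states that \eqref{hom} is an isomorphism if $l=0$.

In $\SS_4$ put $c=(123)$, $t=(12)$, $v=(12)(34)$ and $u=(14)(23)$. Take five further involutions $\sigma,\delta,\delta',\beta,\beta'$, and abbreviate
\begin{gather*}
\xi_0=\sigma v,\qquad \xi_1=\delta v,\qquad \xi_2=\delta'v,\\
\eta_0=\beta'v,\qquad \eta_1=c^{-1}\delta cv,\qquad \eta_2=c\delta'c^{-1}v,\qquad \eta_3=u\beta uv .
\end{gather*}
Let $\G$ be the group generated by $\SS_4$ and these five involutions, subject to the following relations.
\begin{itemize}
\item[(R1)] $\sigma$ commutes with $c$; $\sigma,\delta,\delta'$ commute with $t$; $(\beta c)^2=(\beta'c)^2=1$.
\item[(R2)] The $\xi_i$ commute with each other, and so do the $\eta_i$.
\item[(R3)] $(\beta t\beta'\sigma)^2=(\beta tv\beta'v\sigma v)^2=1$.
\end{itemize}
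Let $\G_{k,l}$ be the quotient of $\G$ by the relations in all rows of Table~\ref{T1} whose equation $(k,l)$ satisfies, except that row 2 is not used when $l=3$. We refer to the curves in the table by their row numbers.

\begin{table}[ht]\small
\begin{tabular}{c|l|l|p{5.3cm}}
 & curve & root type & relations\\ \hline
0& $l=0$ & & $\delta=v$, $\delta'=tv$, $\beta=\beta'=(23)$\\
1& $l=2$ & $2A_3+A_2+A_1$ & $\xi_1^2=\eta_1^2=(\delta c)^3=1$\\
2& $(k-2l)^2+3kl^2=0$ & $A_3+3A_2$ & $\eta_3^2=(t\beta)^3=\sigma t\beta t\beta't\beta=1$\\
3& $k=0$ & $A_5+A_3+A_1$ & $\xi_1\xi_2=1$, $\eta_1=\eta_0^{-1}\eta_3$, \newline $\eta_2=(\eta_0\eta_3)^{-1}$, $\beta=t\beta't$\\
4& $k=8l-4l^2$ & $A_5+A_3+A_1$ & $\xi_1=\xi_2$, $\eta_1=\eta_0\eta_3^{-1}$, \newline $\eta_2=\eta_0\eta_3$, $\beta=t\beta t$\\
5& $kl=4k+4l$ & $D_6+A_2+A_1$ & $\xi_1^2=\xi_2=\eta_0\eta_3=1$, \newline $\eta_2=\eta_0^2$, $(t\beta)^2=c$\\
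6& $k+l=0$ & $A_4+2A_2+A_1$ & $\xi_0\xi_1\xi_2=t$, $\eta_0\eta_1\eta_2=1$\\
7& $l=3$ & $A_5+2A_2$ & $\xi_2=t\xi_1$, $\eta_0=\eta_1\eta_2$, $\eta_3=\eta_1^{-1}\eta_2$\\
8& $k=-l(l-1)^2$ & $A_6+A_2+A_1$ & $\xi_1=\xi_0^2$, $\xi_2=t\xi_0$, $\eta_1=\eta_0^2$, $\eta_2=\eta_0$
\end{tabular}\medskip
\caption{The nine special curves.}\label{T1}
\end{table}

\begin{introth}\label{MT}
For every $(k,l)$ there is an injective homomorphism $\G_{k,l}\to\Aut(S)$ which is the identity on $\SS_4$ and sends $\sigma$ to $\sigma_4$. It is an isomorphism unless $(k,l)$ is $(0,3)$ or $(4\omega^{\pm1},2)$, where its image has index two. In particular $\Aut(S)\simeq\G$ outside the nine curves.
\end{introth}

\begin{introth}\label{EX}
{\rm(1)} At $(4\omega^{\pm1},2)$, the group $\Aut(S)$ is obtained from $\G_{k,l}$ by adjoining an element $\phi$ with $\phi^2=t$. Conjugation by $\phi$ exchanges $v$ with $\delta$ and $\sigma$ with $\delta'$, and it sends $c$ to $c^{-1}t\beta$ and $t\beta$ to $ct\beta$.

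{\rm(2)} At $(0,3)$, the group $\Aut(S)$ is the amalgam of $M_{10}$ and the point stabilizer $A\Gamma L_1(9)\subset P\Gamma L_2(9)$ over their intersection, which has order $72$.
\end{introth}

\begin{introcor}\label{COR}
The homomorphism \eqref{hom} is an isomorphism only if $l=0$.
\end{introcor}

The proof uses a model of $X$ as an intersection of three quadrics. The net of quadrics has nine members of rank four, which give coordinates on $\Num(S)$ indexed by the affine plane over $\F_3$ (Section~\ref{curves}). The twelve lines of this plane define a Coxeter polyhedron with $96$ walls. For general $(k,l)$ its copies tile the nef cone, and this yields $\G$ (Section~\ref{inv}). We then find all members with additional rational curves (Section~\ref{special}). Each new curve kills certain translations of elliptic fibrations, and we show that these generate the kernel (Section~\ref{proofs}). For $l=0$ we use the theorem of \cite{MO}.

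\begin{intrormk}
Allcock and Dolgachev \cite{AD} treated the line at infinity $ks_4+ls_1s_3=0$ of the net, which consists of Hessian quartics. Shimada \cite{Sh} treated the general Hessian. Curve 5 is the Kummer locus noted in \cite{MO}. For its point $(-4,2)$, the octahedral surface, the group was announced by Mukai \cite{Mu}. The root type at $(0,1)$ is that of Kondo's surface of type VII. The forty roots used at $(0,3)$ are due to Mukai (see \cite{KK}), and a related amalgam occurs in \cite{MO2}.

Brandhorst and Shimada \cite{BS2} found generators by computer for very general complex Enriques surfaces of many root types, including the type $A_3+2A_2+A_1$ of our general member. The idea of tiling the nef cone by copies of one polyhedron with $96$ walls is theirs, and our polyhedron has the invariants of their chamber 96C \cite{BS1}. Our arguments need no computer and no genericity assumption.
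\end{intrormk}

\section{Smooth rational curves}\label{curves}

A \emph{root} is a vector $r$ with $r^2=-2$, and $s_r$ is its reflection. A bar denotes reduction modulo $2$. Let $W(S)$ be the group generated by the reflections in smooth rational curves, and let $\Delta$ be the $W(S)$-orbit of these curves. Put $\Gamma(S)=W(S)\rtimes\Aut^*(S)$, where $\Aut^*(S)$ is the image of $\Aut(S)$ in $O(\Num(S))$. Let $\Gamma(2)$ be the group of isometries which preserve the positive cone and are trivial modulo $2$. For isotropic $f,f'$ with $(f,f')=1$, let $\iota(f,f')\in\Gamma(2)$ be $1$ on $\langle f,f'\rangle$ and $-1$ on its orthogonal complement. We use three known facts.

(F1) A root lies in $\Delta$ if and only if its class lies in $\bar\Delta$. Such roots and classes are called \emph{nodal}. A nodal root is effective up to sign. The set $\bar\Delta$ is a \emph{system}, that is, it is stable under its own reflections. It is identified with the set of positive roots of an ADE root system in the anti-invariant part of $\mathrm{Pic}(X)$, with the form halved. Its type is the \emph{root type} of $S$. See \cite[\S\S2--3]{BG}.

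(F2) The group $\Gamma(2)$ is generated by the $\iota(f,f')$ and is contained in $\Gamma(S)$. If $f,f'$ are half-fibers, then $\iota(f,f')$ agrees modulo $W(S)$ with the covering involution of the double cover that they define \cite[\S3]{BMS}.

(F3) Under specialization, nodal roots remain nodal. Automorphisms specialize to automorphisms, and their action on $\Num$ changes only by an element of $W(S)$. The latter follows from the Matsusaka--Mumford theorem and the existence and termination of flops, which act by reflections \cite[\S4]{LM}.

\smallskip
From now on $l\ne0$, unless stated otherwise. For $\{i,j,m\}=\{1,2,3\}$ put $U_i=x_ix_4-x_jx_m$ and $V_i=x_ix_4+x_jx_m$. Then $V_i^2-U_i^2=4s_4$, $\sum V_i=s_2$ and $\sum_{i<j}V_iV_j=s_1s_3-4s_4$. Hence $X$ is the minimal resolution of the surface $Y\subset\P^5$ given by
\[
U_i^2=Q_i:=V_i^2-a\sum V_j^2-b\Bigl(\sum V_j\Bigr)^2,\qquad a=\frac{2l}{k+4l},\quad b=\frac{4-2l}{k+4l}.
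\]
The involution $\varepsilon$ negates the $U_i$, and the four-group in $\SS_4$ changes an even number of their signs. The conics $Q_i=0$ have no common point. The hyperplane class descends to a class $h$ on $S$ with $h^2=4$. The \emph{degree} of a class is its product with $h$.

The discriminant of the net $\sum\lambda_i(U_i^2-Q_i)$ is the union of the triangle $\lambda_1\lambda_2\lambda_3=0$ and the cubic
\[
\lambda_1\lambda_2\lambda_3=(a+b)\,\lambda\,(\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1-\mu\lambda^2),
\]
where $\lambda=\sum\lambda_i$ and $\mu=l(4k+4l-kl)/(k+4l)^2$. On the side $\lambda_3=0$ use the coordinate $z=-\lambda_1/\lambda_2$, and proceed cyclically. The cubic meets each side at $z=1,\zeta,\zeta^{-1}$, where $\zeta^{\pm1}$ are the roots of $\mu(1-z)^2+z$. We label the point $z=\zeta^j$ of the $i$-th side by $(i,j)\in\F_3^2$, where $j=0,\pm1$. Curve 5 is $\mu=0$, the union of curves 3 and 4 is $\mu=1/4$, and curve 2 is $\mu=1/3$. On curve 2, $\zeta$ is a primitive cube root of unity.

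Solving the equations of Table~\ref{T1} in pairs shows that, in every odd characteristic as in characteristic zero, the only points on several curves are those of Table~\ref{T2}.

\begin{table}[ht]\small
\begin{tabular}{c|c|l||c|c|l}
$(k,l)$&curves&root type&$(k,l)$&curves&root type\\ \hline
$(0,2)$&1, 3, 4&$D_6+A_3+A_1$&$(-3,3)$&2, 6, 7&$A_6+2A_2$\\
$(-4,2)$&1, 5&$D_6+A_3+A_1$&$(0,1)$&3, 8&$A_9+A_1$\\
$(-2,2)$&1, 6, 8&$A_7+A_2+A_1$&$(-\frac94,\frac94)$&4, 6&$A_5+A_4+A_1$\\
$(4\omega,2)$&1, 2&$2A_3+2A_2$&$(\omega,1+\omega)$&2, 8&$A_6+2A_2$\\
$(0,3)$&3, 7&$2A_5$&&&
\end{tabular}\medskip
\caption{Intersection points, with both values of $\omega$ allowed.}\label{T2}
\end{table}

\begin{lem}\label{nodes}
{\rm(1)} The singular points of $Y/\varepsilon$ are ordinary nodes. Each of curves 3 and 4 contributes three nodes. Curve 5 contributes six, on which $v$ acts nontrivially. There are no others.

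{\rm(2)} Curves 6, 7, 8 each contribute one $\SS_4$-orbit of curves of degree one, of size $4$, $8$, $12$ respectively. There are no others.
\end{lem}

\begin{proof}
(1) The discriminant of $Q_i$ is $-(a+b)\mu$. So the conics are singular only on curve 5, where they are line pairs. Four nodes of $Y$ lie over each vertex, and they differ by the signs of two of the $U_i$. The first two conics meet on the lines $V_1=\pm V_2$. They are transversal, except for a simple tangency at $(1:-1:0)$ on curve 3 and at $(1:1:l-2)$ on curve 4. Two nodes of $Y$ lie over each tangency.

(2) A curve of degree one is the image of a line of $Y$. The latter lies over a line $\sum y_iV_i=0$ on which all the $Q_i$ become squares. The restriction of $Q_1$ has discriminant
\[a(a+3b)\sum y_i^2-ab\Bigl(\sum y_i\Bigr)^2-(a+b)(y_2^2+y_3^2)+2by_2y_3 .\]
The differences of the three discriminants are nonzero multiples of $(y_1-y_2)(y_1+y_2+(l-2)y_3)$ and its permutations. The common zeros are therefore $(1:1:1)$ on curve 6, $(1:\omega^{\pm1}:\omega^{\mp1})$ on curve 7, and the three permutations of $(1:1:1-l)$ on curve 8. Each carries eight lines of $Y$, which $\varepsilon$ and the four-group permute transitively.
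\end{proof}

Let $\A\subset\Aut(S)$ be the stabilizer of $h$. Its elements lift to projective automorphisms of $Y$, which preserve or exchange the two eigenplanes of $\varepsilon$. Let $\A'$ be the subgroup preserving them.

\begin{lem}\label{finite}
The order of $\A'$ is at most $24$, multiplied by $4$ on curve 1 and by $3$ on curve 2. Moreover $\A=\A'$, except possibly at $(-2,2)$ and $(4\omega^{\pm1},2)$. For $l=2$, the members with parameters $k$ and $-4-k$ are isomorphic.
\end{lem}

\begin{proof}
The group $\A'$ acts on the $V$-plane and permutes the three conics. The kernel of this action is the four-group. Modulo $\SS_3$, we are left with linear maps $g$ such that $Q_i\circ g=\kappa_iQ_i$. Such a map multiplies each coordinate $z$ by a ratio of the $\kappa_i$, and it preserves $\{1,\zeta,\zeta^{-1}\}$ with multiplicities. So the $\kappa_i$ are equal, except on curve 2, where their ratios are cube roots of unity. There the triple $(\omega,1,1)$ cannot occur, since a map fixing the equations of two transversal conics has order at most two. Hence at most three triples occur up to scalars. If all $\kappa_i=1$, then $g$ fixes the forms $V_i^2-V_j^2$, so it is diagonal with entries $\pm1$. It is then scalar unless $b=0$, that is, unless $l=2$.

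If the eigenplanes can be exchanged, then the $Q_i$ are simultaneously diagonalizable. The pencil spanned by the $V_i^2-V_j^2$ is diagonal in only one coordinate system, so $b=0$. In this case, exchanging $U$ and $V$ replaces $k$ by $-4-k$. Off curve 2, the preceding argument shows that an isomorphism between these two members which respects the eigenplanes forces $k=-4-k$.
\end{proof}

Let $e$ and $e_p=e_{ij}$, for $p=(i,j)\in\F_3^2$, be orthogonal vectors with $e^2=1$ and $e_p^2=-1$. Let $L$ be the even unimodular lattice generated by the $e\pm e_p$ and $f_*=\frac12(3e-\sum e_p)$, and put $h=2e$. The roots of degree $0$, $1$, $2$ are, respectively,
\[\pm e_p\pm e_{p'},\qquad \tfrac12\Bigl(e+\sum\chi_pe_p\Bigr)\ \text{ with }\chi_p=\pm1,\ \prod\chi_p=1,\qquad e\pm e_p\pm e_{p'}\pm e_{p''}.\]
They give $72+256+168=496$ distinct classes. These are all the non-isotropic classes of $\bar L$.

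A \emph{wall} is a root $e+\sum_{p\in\ell}\chi_pe_p$, where $\ell$ is a line of $\F_3^2$. There are $96$ walls. The class of a wall depends only on $\ell$ and $\prod\chi_p$, so it is the class of one of
\[\ell^\pm=e\pm\sum_{p\in\ell}e_p .\]
Let $\Sigma$ be the set of these $24$ classes. The six classes in one direction form a system $A_3$, and the four directions are mutually orthogonal. Let $n_\ell$ be the isometry which negates the six $e_p$ with $p\notin\ell$.

The lines are the \emph{columns} $i=\text{const}$, the \emph{rows} $R_j$, and the \emph{diagonals}, which are parallel to $M=\{j=i\}$ or to $M'=\{j=-i\}$. Let $\Sigma_0\subset\Sigma$ consist of the classes $\ell^\pm$ for the columns, $\ell^-$ for the diagonals, and $R_0^-$. It is a system of type $A_3+2A_2+A_1$.

\begin{prop}\label{mark}
If $k,l$ are algebraically independent over $\Q$, there is an isometry $\Num(S)\simeq L$ which respects $h$ and for which $\Sigma_0\subset\bar\Delta$.
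\end{prop}

\begin{proof}
The quadric at each of the nine points $p$ has rank four, and $\varepsilon$ preserves its two rulings. They cut out elliptic pencils, which give half-fiber classes $f_p^\pm$ of degree two with $f_p^++f_p^-=h$. For $p\ne p'$ the products $(f_p^\pm,f_{p'}^\pm)$ are positive, hence equal to $1$. Thus $f_p^\pm=e\pm e_p$. After changing the sign of one $e_p$ if necessary, we have $\Num(S)=L$.

By the theorem of Menelaus, the three points of a column, of a diagonal, or of $R_0$ are collinear. Suppose that a plane lies in all quadrics of the corresponding pencil. It cuts out a conic, which for each of the three points $p$ lies in a member of one of the two elliptic pencils at $p$. The image of the conic has degree two and square at least $-2$, and it is orthogonal to three vectors $e+\chi_pe_p$. It is therefore a wall on this line.

For a column, the pencil defines a cone over a smooth quartic del Pezzo surface. Its sixteen planes give all eight walls. For the other lines, the pencil has the form $\sum\lambda_i(U_i^2-V_i'^2)$ in suitable coordinates $V_i'$, so it contains the plane $U_i=V_i'$. Hence $\bar\Delta$ contains a class on $R_0$ and a subsystem $A_2$ in each diagonal direction. The $n_\ell$ move these to $\Sigma_0$.
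\end{proof}

\section{Five involutions}\label{inv}

Let $P$ be the cone defined by $(x,w)\ge0$ for all walls $w$.

\begin{lem}\label{poly}
The cone $P$ is a chamber of the group generated by the reflections in all roots with class in $\Sigma$.
\end{lem}

\begin{proof}
Among these roots none has degree $0$ or $1$, and those of degree $2$ are the walls. By Vinberg's algorithm \cite{Vi}, the walls are simple roots. Any further simple root would lie in $P$. So it suffices to show that $x^2\ge0$ on $P$.

In coordinates the claim is the following: if $x_p\ge0$ and $\sum_{p\in\ell}x_p\le1$ for all $\ell$, then $\sum x_p^2\le1$. Let $m=x_o$ be the largest coordinate. On each of the four lines through $o$, let $y\ge z$ be the other two coordinates. Then $y^2+z^2\le(1-m)y$. Any five points of $\F_3^2$ contain a line, so three of the four points carrying the $y$'s are collinear. Hence the four $y$'s have sum at most $1+m$, and $\sum x_p^2\le m^2+(1-m)(1+m)=1$.
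\end{proof}

Let $W_0$ be generated by the reflections in all roots with class in $\Sigma_0$, and put $\Gamma_0=\Gamma(2)W_0$. We need two formulas. For $p\neq p'$ on a line $\ell$, let $w,w'$ be the two walls on $\ell$ with signs $\chi_p,\chi_{p'}$ at $p,p'$. Then
\begin{equation}\label{i1}
\iota(e+\chi_pe_p,\ e+\chi_{p'}e_{p'})=n_\ell\, s_ws_{w'} .
\end{equation}
Next let $f_\chi=\frac12(3e+\sum\chi_pe_p)$ with $\prod\chi_p=-1$, and put $w_\ell=e+\sum_{p\in\ell}\chi_pe_p$. Let $\rho_{o,\chi}$ permute the vectors $\chi_pe_p$ by $p\mapsto 2o-p$. Then
\begin{equation}\label{i2}
\iota(f_\chi,\ e+\chi_oe_o)=\rho_{o,\chi}\prod_{\ell\ni o}s_{w_\ell}.
\end{equation}
In both formulas, the right side is a product of reflections in eight orthogonal vectors, all orthogonal to the given hyperbolic plane.

Let $c$, $t$, $\rho$ permute the $e_{ij}$ by sending $(i,j)$ to $(i+1,j)$, $(-i,-j)$, $(-i,2-j)$ respectively. Let $v=n_\ell$ for the column $i=0$. Then $c,t,v$ generate a group $\SS_4$. Put
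\begin{gather*}
\sigma=s_{R_0^+}n_{R_0},\qquad \delta=s_{M^+}n_M,\qquad \delta'=s_{M'^+}n_{M'},\\
\beta=s_{R_1^-}\rho,\qquad \beta'=s_{R_1^+}n_{R_1}\rho .
\end{gather*}
By \eqref{i1} and \eqref{i2}, this $\SS_4$ and these five involutions lie in $\Gamma_0$. We shall also use $\theta=n_{R_0}$ and the permutation $\theta'\colon(i,j)\mapsto(i,-j)$. Both preserve $P$ and $\Sigma_0$, and both commute with $\SS_4$ and $\sigma$.

\begin{thm}\label{pres}
These elements define an isomorphism $\G\simeq\Gamma_0/W_0$. The group $\Gamma_0$ is transitive on the chambers of Lemma~\ref{poly}.
\end{thm}

\begin{proof}
The quotient $\Gamma_0/W_0$ is the stabilizer in $\Gamma_0$ of the $W_0$-chamber $\mathcal C\supset P$, which is tiled by copies of $P$. The $44$ walls with class outside $\Sigma_0$ form five $\SS_4$-orbits. They are represented by $R_0^+$, $M^+$, $M'^+$, $R_1^-$, $R_1^+$, with stabilizers $\langle c,t\rangle$, $\langle t\rangle$, $\langle t\rangle$, $\langle c\rangle$, $\langle c\rangle$. Our five involutions exchange $P$ with its neighbors across these walls. This proves transitivity.

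A symmetry of $P$ is a signed permutation of the $e_p$ which preserves lines. If it preserves each component of $\Sigma_0$, then it lies in $\SS_4\times\langle\theta\rangle$. Now $\theta$ exchanges the classes $R_1^\pm$, while the $\Gamma_0$-orbit of the class $R_1^-$ is $\{R_1^-,R_2^-\}$. So the stabilizer of $P$ in $\Gamma_0$ is $\SS_4$.

The cone $\mathcal C$ is convex, so we can apply \cite{Br} to the dual complex of the tiling. The edges give (R1). There is one more relation for each orbit of faces of codimension two in the interior of $\mathcal C$. Such a face lies on two walls with product $0$ or $1$.

\emph{Product $0$.} The two walls are orthogonal to a common vector $e\pm e_p$. Using $\SS_4$, we may take it to be $f_0=e+e_{00}$ or $f_1=e+e_{01}$. The walls orthogonal to $f_0$ with class outside $\Sigma_0$ are the $w_i$ and $2f_0-w_i$, and those for $f_1$ are the $w_i'$ and $2f_1-w_i'$, where
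\begin{align*}
(w_0,w_1,w_2)&=(R_0^+,\ M^+,\ M'^+),\\
(w_0',w_1',w_2',w_3')&=(R_1^+,\ c^{-1}M^+,\ cM'^+,\ uR_1^-).
\end{align*}
From the definitions, $\xi_i=s_{w_i}\nu_i$, where the $\nu_i$ are commuting symmetries of $P$ with $\nu_iw_i=2f_0-w_i$ and $\nu_iw_j=w_j$ for $j\ne i$. The same holds for the $\eta_i$ and $w_i'$. These faces therefore give exactly (R2).

\emph{Product $1$.} The classes of the three mirrors through the face form a system $A_2$ disjoint from $\Sigma_0$. This system is $\{R_0^+,R_1^\mp,R_2^\pm\}$. Up to $\Gamma_0$, the face is thus cut out by $w'=R_1^-$ and $w=xR_0^+$, where $x\in\{1,v\}$. The two ways round the face give
\[\beta\,(tx\beta'xt)\,\sigma=s_{w'}s_ws_{w'}\,\nu,\qquad (x\sigma x)\,\beta'\,(tx\beta xt)=s_ws_{w'}s_w\,\nu,\]
with $\nu=n_{R_2}\rho t\rho t$. Given (R1), the equality of these two words is $(\beta tx\beta'x\sigma x)^2=1$. This is (R3).
\end{proof}

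Let $S$ be as in Proposition~\ref{mark}. By (F2) we have $\Gamma_0\subset\Gamma(S)$. The group $\SS_4\subset\Gamma_0$ fixes the ample class $h$, so by Lemma~\ref{finite} it is the group of coordinate permutations. All automorphisms of $\SS_4$ are inner, so we may adjust the marking to make the two actions agree.

The involutions $\sigma_i$ are distinct. Indeed $\sigma_3$ and $\sigma_4$ both fix the function $x_1/x_2$, which $\varepsilon$ does not. So equality on $S$ would imply equality on $X$, and then $\sigma_4$ would fix every $x_i/x_j$.

The rulings at the points $(i,0)$ are the pencils $x_i/x_j$. Those with $i,j\le3$ have classes $e+\chi e_{i0}$, with a common sign $\chi$. Any two of them define a double cover with covering involution $\sigma_4$. By (F2) and \eqref{i1}, $\sigma_4$ is $\sigma$ if $\chi=1$, and $v\sigma v$ if $\chi=-1$. In the second case $\sigma_3=\sigma$ would commute with $c$, which is false. Hence $\sigma=\sigma_4$.

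\section{Special members}\label{special}

Fix any $(k,l)$ with $l\ne0$. Near this point, the family $Y/\varepsilon$ over $\Z[\frac12][k,l]$ has a simultaneous resolution after a finite base change \cite{Ar}. We transport the marking from the generic fiber, and we allow it to be composed with $\theta$ and $\theta'$. By (F2) and (F3) we have $\Sigma_0\subset\bar\Delta$, and we obtain a homomorphism
\[\G=\Gamma_0/W_0\longrightarrow\Gamma(S)/W(S)=\Aut^*(S).\]
It has the required effect on $\SS_4$ and $\sigma$. Let $B$ be its image. To curves $1,\dots,8$ we attach the roots
\begin{gather*}
r_1=M^+,\quad r_2=R_1^-,\quad r_3=e_{01}+e_{02},\quad r_4=e_{01}-e_{02},\quad r_5=e_{11}-e_{22},\\
r_6=\tfrac12\Bigl(e+\sum e_p\Bigr),\quad r_7=n_{R_1}r_6,\quad r_8=n_Mr_6 .
\end{gather*}

\begin{prop}\label{roots}
For a suitable marking, $\bar\Delta$ is the system generated by $\Sigma_0$ and the $\bar r_n$, where $n$ runs over the rows used to define $\G_{k,l}$. The group $\Aut(S)$ acts faithfully on $L$, and $\A'\subset B$.
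\end{prop}

The types in Tables~\ref{T1} and~\ref{T2} are read off from the products of these generators modulo $2$.

\begin{proof}
Every nodal class contains a root of degree at most two. Suppose that a root of degree two is not a wall. Then two of its three points lie on a line which is not a row. Reflection in a suitable wall on this line with class in $\Sigma_0$ takes the root to degree zero. So $\bar\Delta$ is generated by the exceptional curves, the curves of degree one, and the nodal walls.

\emph{Step 1: the generic point of each curve.} We show that $r_n$ is nodal on curve $n$, up to $\theta$ and $\theta'$.

On curve 1 the cubic is the triangle $\prod(\lambda_i-a\lambda)=0$, whose sides are three parallel diagonals. Exchanging $U$ and $V$ in the proof of Proposition~\ref{mark}, we see that all walls on them are nodal. On curve 2 the cubic is smooth and the points of $R_1$ are collinear. The same proof then gives a nodal wall on $R_1$.

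On curves 6, 7, 8 the curves of degree one form one $\Gamma_0$-orbit of classes, of size $4$, $8$, $12$. The orbit of any class of degree one has size $4\cdot3^j2^m$. Here $j$ counts the components $A_2$ of $\Sigma_0$ that are not orthogonal to the class, and $m$ does the same for $A_1$. Up to $\theta$ and $\theta'$, the only orbits of these three sizes are those of $r_6,r_7,r_8$.

The $\SS_4$-orbits of roots of degree zero which are mutually orthogonal up to sign are those of $r_3$, $r_4$, $r_5$ and $\theta'r_5$. Up to sign they have sizes $3,3,6,6$, and $v$ acts trivially on the first two. By Lemma~\ref{nodes}, curve 5 gives $r_5$ up to $\theta'$, and each of curves 3 and 4 gives $r_3$ or $r_4$. At $(0,3)$ and $(-\frac94,\frac94)$, the lines found in Lemma~\ref{nodes} miss the nodes. Since $(r_4,r_7)\ne0$ and $(r_3,r_6)\ne0$, curve 3 gives $r_3$ and curve 4 gives $r_4$.

At an arbitrary point, every node and every line is a limit of those just considered. So only the walls remain to be examined.

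\emph{Step 2: the walls.} Suppose that a wall with class outside $\Sigma_0$ is nodal. Multiply its reflection by the corresponding involution of Section~\ref{inv}. The result is a symmetry of $P$ which lies in $\Gamma_0W(S)$. For a diagonal $\ell$ this symmetry is $n_\ell$. For $R_1^-$ it is $\rho$, and for $R_1^+$ it is $n_{R_1}\rho$.

Suppose first that $Y$ is smooth, so that $h$ is ample. Then these symmetries are induced by automorphisms. They preserve the set of columns, so they come from $\A'$. Starting from $\SS_4$, each wholly nodal diagonal direction multiplies the order of the resulting group by $4$, and a nodal wall on $R_1$ multiplies it by $3$. By Step 1, the bound of Lemma~\ref{finite} is attained. Hence $\A'$ acts faithfully and lies in $B$. Moreover, exactly one diagonal direction is wholly nodal on curve 1 and none is elsewhere, and $R_1$ carries a nodal wall only on curve 2.

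Suppose next that $Y$ is singular. Let $W_h$ be generated by the reflections in the exceptional curves. It acts trivially on the $e_{i0}$, and $\SS_4$ acts faithfully on their span. The symmetries $\rho$ and $n_{R_1}\rho$ do not preserve the set of nodal roots of degree zero. So no wall on $R_1$ or $R_2$ is nodal. For $\ell=M,M'$, the element $n_\ell v$ fixes the $e_{i0}$. Hence $n_\ell\in\SS_4W_h$ only if $n_\ell v\in W_h$. This happens only on curve 5 with $\ell=M'$, and there the class $M'^+$ lies in the system generated by $\Sigma_0$ and $\bar r_5$. For $l\ne2$ we have $\A'=\SS_4$, so no other diagonal class is nodal. At $(0,2)$, the system generated by $\Sigma_0,\bar r_3,\bar r_4$ contains all diagonal classes. The group $\langle\SS_4,n_M\rangle$ has order $96$ and meets $W_h$ trivially, so the bound for $\A'$ is again attained. The surface at $(-4,2)$ is isomorphic to that at $(0,2)$. So its system $\bar\Delta$ has the same type and must contain $\bar r_1$, and the same count applies.

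Elements of $\A\setminus\A'$ exist only when $Y$ is smooth, and they send columns to diagonals. Thus $\Aut(S)$ always acts faithfully on $L$. If $R_0^+$ were nodal, then $\sigma_4$ would equal $n_{R_0}$ modulo $W(S)$. It would commute with $v$, giving $\sigma_3=\sigma_4$. So $R_0^+$ is never nodal, and hence $R_1^+$ and $R_1^-$ are never both nodal.

\emph{Step 3: the marking at the points of Table~\ref{T2}.} The symmetry $\theta$ fixes the $\Gamma_0$-orbit of $\bar r_n$ for $n=1,3,4,5,7$, and $\theta'$ fixes it for $n=2,3,4,6,7$. So the required roots can be made nodal simultaneously, except possibly at $(-4,2)$, which was treated above, and at the following points.

At $(-2,2)$, make $r_1$ and $r_6$ nodal. Then $r_8=-s_{r_1}r_6$ is nodal, and all sixteen curves of degree one are accounted for. At $(-3,3)$, make $r_6$ nodal. Then $s_{r_7}r_6=R_1^+$ is nodal, and this is the class contributed by curve 2. At $(\omega,1+\omega)$, make $r_8$ nodal. If $R_1^+$ were nodal, reflecting $r_8$ in it would give more than twelve curves of degree one. So $r_2$ is nodal.
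\end{proof}

\section{Proof of the Theorems}\label{proofs}

Let $f\in L$ be primitive and isotropic, and let $z\in f^\perp$. Let $T(f,z)\in\Gamma(2)$ be the isometry which acts on $f^\perp$ by $y\mapsto y-2(y,z)f$. It is additive in $z$. For a root $r\in f^\perp$, and for isotropic $f',f''$ with $(f,f')=(f,f'')=1$, we have
\begin{equation}\label{TT}
T(f,r)=s_rs_{2f-r},\qquad T(f,f'-f'')=\iota(f,f')\,\iota(f,f'') .
\end{equation}
Let $N_r$ be the group generated by the products $s_{r'}s_{r''}$ with $\bar r'=\bar r''=\bar r$.

\begin{lem}\label{conn}
The group $N_r$ is generated by the $T(f,r')$ with $\bar r'=\bar r$.
\end{lem}

\begin{proof}
Let $\bar r'=\bar r$ and $r'\ne\pm r$. We may assume that $m=(r,r')\ge0$. Then $m\equiv2\pmod4$, and $y=\frac12(r'+\frac m2r)$ is a vector of $r^\perp$ with $y^2=(m^2-4)/8$. If $m=2$, then $y$ is a multiple of a primitive isotropic vector $f$, and $s_rs_{r'}$ is a power of $T(f,r)$.

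If $m>2$, choose an isotropic $f\in r^\perp$ for which $n=(f,y)$ is positive and minimal. Write $r^\perp=U\oplus E_7$ with $f\in U$. The isotropic $f'\in r^\perp$ with $(f,f')=1$ are indexed by the points of $E_7$. We have $(f',y)=y^2/2n+nd^2/2$, where $d$ is the distance from the index of $f'$ to a fixed point of $E_7\otimes\Q$. The covering radius of $E_7$ is $\sqrt{3/2}$, so $n\le y^2/2n+3n/4$. Thus $n^2\le2y^2<m^2/4$, and $|(2f-r,r')|=|4n-m|<m$. We conclude by induction on $m$.
\end{proof}

\begin{prop}\label{rel}
For $1\le n\le8$, the relations in row $n$ of Table~\ref{T1} normally generate the same subgroup of $\G$ as the image of $N_{r_n}$.
\end{prop}

\begin{proof}
We first express the relations in terms of the $T(f,r_n)$. In $\G$ we have
\begin{equation}\label{MW}
\begin{aligned}
T(f_0,z)&=t^{(z,h)}\,\xi_0^{z_{10}+z_{20}}\,\xi_1^{z_{11}+z_{22}}\,\xi_2^{z_{12}+z_{21}},\\
T(f_1,z)&=\eta_0^{z_{11}+z_{21}}\,\eta_1^{z_{12}+z_{20}}\,\eta_2^{z_{10}+z_{22}}\,\eta_3^{z_{21}-z_{11}},
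\end{aligned}
\end{equation}
where $z_p$ is the coefficient of $e_p$ in $z$. Indeed, both sides are additive in $z$. So it suffices to check differences $z=f'-f''$, where $f',f''$ run over the vectors $e\pm e_p$ having product $1$ with $f_i$, together with one such vector $f_\chi$. For these, \eqref{TT}, \eqref{i1} and \eqref{i2} apply. For example, the vectors $e+e_{01}$, $e+e_{10}$ and a suitable $f_\chi$ give $\iota(f_0,\cdot)=v$, $\sigma$, $tv$. The vectors $e+e_{00}$, $e+e_{11}$ and a suitable $f_\chi$ give $\iota(f_1,\cdot)=v$, $\eta_0\eta_3^{-1}v$, $\beta'$.

Consider the conditions $T(f,r_n)=1$ for all $f=e\pm e_p$ orthogonal to $r_n$. Conjugate $f$ to $f_0$ or $f_1$ by $\SS_4$, and insert the resulting conjugates of $r_n$ into \eqref{MW}. This gives precisely the relations of row $n$ that are written in the $\xi_i$ and $\eta_i$. For instance $z=r_6$ gives $t\xi_0\xi_1\xi_2$ and $\eta_0\eta_1\eta_2$. In row 5, note that $\xi_2=1$ implies $\eta_2^2=1$.

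The other relations come from vectors $f$ of degree three. Put $f_{**}=n_{R_1}f_*$. If three walls $w,w',w''$ on parallel lines have sum $2f$, then $T(f,w)=s_ws_{w'}s_{w''}s_{w'}$. Multiplying out, we find
\begin{align*}
(\delta c)^3&=s_{M^+}s_{cM^-}s_{c^2M^+}=T(n_{cM}f_*,r_1),\\
(t\beta)^3&=s_{R_2^-}s_{R_0^-}s_{R_1^-}=T(f_*,r_2)^{-1},\\
\sigma t\beta t\beta't\beta&=s_{R_0^+}s_{R_2^+}s_{R_0^+}s_{R_1^-}=T(f_{**},r_2)^{-1}
\end{align*}
modulo $W_0$. The first relation also holds after conjugation by $t$, which fixes $r_1$. So in each of rows 1 and 2 we have $T(f,r_n)=1$ for a pair of vectors $f$ and $n_\ell f$, where $\ell$ is the line of $r_n$. Next, \eqref{i2} gives
\[\iota(f_*,e-e_{01})=\iota(f_{**},e-e_{01})=\beta,\qquad \iota(f_{**},e+e_{02})=t\beta't\]
in $\G$. Use \eqref{TT} and conjugation by $c$ and $t$. The last relations of rows 3, 4, 5 then become $T(f_{**},r_3)=1$, $T(f_*,r_4)=1$, $T(f_*,r_5)=1$.

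It remains to show that these conditions kill all of $N_r$, where $r=r_n$. Let $\mathcal N\supset W_0$ be the normal subgroup of $\Gamma_0$ that they define. Each nonzero vector of the symplectic space $E=\bar r^\perp/\bar r\simeq\F_2^8$ has a unique isotropic lift $\bar f$. The pair $(\bar f,\bar r)$ lifts to an orthogonal pair $(f,r')$, and $T(f,r')$ is well defined up to inversion and conjugation in $\Gamma(2)$. Indeed $\Gamma(2)$ is transitive, up to sign, on the primitive isotropic vectors in a class \cite{BP}, and a root of $f^\perp/f\simeq E_8$ is determined up to sign by its class. Let $F\subset E$ be the set of nonzero vectors for which $T(f,r')\in\mathcal N$. By Lemma~\ref{conn}, we must show that $F=E\setminus0$.

If $x,y\in F$ and $(x,y)=1$, then $x+y\in F$. To see this, choose lifts $f,f'$ with $(f,f')=1$, and a lift $r'$ orthogonal to both. The pairwise sums of the roots $r'$, $2f-r'$, $2f'-r'$ are twice $f$, $f'$, $f+f'-r'$. By \eqref{TT}, the three corresponding elements $T^{\pm1}$ have product $1$.

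Hence $F$ is stable under the group $K$ generated by the transvections with centers in the image $Z$ of $F\cup(\Sigma_0\cap\bar r^\perp)$. We claim that:
\begin{itemize}
\item[(a)] $Z$ contains a spanning set of $E$ whose graph of nonzero products is connected;
\item[(b)] $Z$ contains two distinct orthogonal vectors and their sum.
\end{itemize}

For $n=6,7,8$, the nine vectors $e\pm e_p$ orthogonal to $r$ have pairwise product $1$, which gives (a). For $n=3,4,5$, the fourteen such vectors span $\langle\bar h,\bar r\rangle^\perp$, and the vector of degree three completes (a). In both cases choose a wall $w$ orthogonal to $r$ with class in $\Sigma_0$. For $n\geq6$ take it on a column, and for $n\le5$ take it on a line parallel to and disjoint from the support of $r$. Then $w=f+(f'-f'')$, where $f,f',f''$ are among the vectors just used and have pairwise product $1$. This gives (b).

For $n=1,2$, the two vectors $f$ and $n_\ell f$ have product $3$ and sum $h+r$. So $\bar h\in F$. The two classes on a column have sum $\bar h$, which gives (b). For (a) take $f$, the three vectors $e\pm e_p$ orthogonal to $r$, and the classes of $\Sigma_0$ on the columns and in a diagonal direction other than that of $\ell$.

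By (a), $K$ is irreducible. By McLaughlin's theorem \cite{Mc}, an irreducible subgroup of $Sp_8(\F_2)$ generated by transvections is $Sp_8(\F_2)$, $O_8^\pm(\F_2)$, $\SS_9$ or $\SS_{10}$. In all but the first, the sum of two orthogonal centers of transvections is never a center. So (b) gives $K=Sp_8(\F_2)$, which is transitive on $E\setminus0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
Let $l=0$. The substitution in row 0 makes (R2) and (R3) consequences of (R1). Thus $\G_{k,0}=\SS_4*_{\SS_3}(\SS_3\times C_2)=\SS_4\ltimes C_2^{*4}$, and the assertion is the theorem of \cite{MO}. In characteristic three row 7 also applies, but it follows from row 0. Now let $l\ne0$.

\emph{The kernel.} Let $\mathcal N$ be the kernel of $\Gamma_0\to\G_{k,l}$. By Propositions~\ref{roots} and~\ref{rel}, it is contained in $\Gamma_0\cap W(S)$. It contains $N_r$ for $\bar r$ in a generating set of $\bar\Delta$. If $(r,r')$ is odd, then $N_{s_rr'}=s_rN_{r'}s_r\subset N_{r'}N_r$. Hence $\mathcal N$ contains the group $N$ generated by all $N_r$ with $r\in\Delta$.

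In $W(S)/N$ a reflection depends only on its class. So this group is a quotient of the finite Weyl group $W'$ of the root type. The map $W'\to O(\bar L)$ is injective on reflections, so its kernel is central. By the tables, the center of $W'$ is generated by the reflection in $R_0^-$, if this is a component, and by the element $-1$ of a component $D_6$, if there is one. The latter is the product of the reflections in the six exceptional curves, so it acts as $\theta$. The center therefore acts faithfully on the classes of the rows. It follows that $W(S)\cap\Gamma(2)=N$, and so $\Gamma_0\cap W(S)=NW_0\subset\mathcal N$. This proves that $\G_{k,l}\simeq B$.

\emph{The image.} Let $g\in\Gamma(S)$. At $(0,3)$, assume that $g$ preserves both components of $\bar\Delta$. At every other point, each component not contained in $\Sigma$ is the only one of its type. It is either of type $A_m$, whose automorphisms as a system are inner, or of type $D_6$, meeting $\Sigma$ in $D_3+D_3$. Subsystems of the latter kind form one orbit under the Weyl group. So, after multiplying by an element of $W(S)$, we may assume that $g$ preserves $\bar\Delta\cap\Sigma$. At $(-2,2)$ we may even assume that it fixes $\bar\Delta$ pointwise.

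The set $\bar\Delta\cap\Sigma$ determines $\Sigma$. Indeed, $\bar h$ spans the radical of the span of any component $A_3$. A component of rank at least two and its translate by $\bar h$ fill up a whole direction. There are at least three such components, and the fourth direction consists of the non-isotropic classes orthogonal to them. Hence $g$ preserves $\Sigma$.

By Theorem~\ref{pres}, we may multiply $g$ by an element of $\Gamma_0$ so that it preserves $P$. It then fixes $h$, so it lies in $\A$ modulo $W(S)$. At $(-2,2)$ it preserves the set of columns, so it lies in $\A'$. Since $\A'\subset B$, Lemma~\ref{finite} shows that $B=\Aut(S)$, except at $(0,3)$ and $(4\omega^{\pm1},2)$. At these points the index is at most two. The next proof shows that it equals two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{EX}]
(1) At $(4\omega,2)$ we have $a=1/(1-\omega^2)$ and $b=0$. Thus $U_i^2=-a\sum_j\omega^{2+(i-j)^2}V_j^2$. After rescaling the coordinates, this becomes $\sqrt3\,U_i^2=\sum_j\omega^{ij}V_j^2$. So $Y$ has the automorphism $(U_i,V_i)\mapsto(V_{-i},U_i)$. It exchanges the two components $A_3$ of $\bar\Delta$, and so it is not in $B$.

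This automorphism acts as a symmetry of $P$. Its linear part on $\F_3^2$ exchanges the direction of the columns with that of $M$. Its square transposes two columns, so the linear part has square $-1$. The symmetries of $P$ which preserve $\bar\Delta$ and each direction form a group of order $288$, which is $\A'$. Therefore the permutation $\phi\colon(i,j)\mapsto(j-i,i+j)$ of the $e_p$ lies in $\Aut(S)$. Modulo $W(S)$ we have $\delta=n_M$, and $t\beta$ is the translation by $(0,1)$. The stated relations follow. They determine the conjugation action of $\phi$, because row 2 expresses $\beta'$ through the other generators.

(2) By (F3), an automorphism outside $B$ in characteristic zero gives one in characteristic $p$, and then the two groups $\Gamma(S)$ coincide. So we work over $\mathbb C$. The anti-invariant part of $H^2(X,\Z)$, with the form halved, has a canonical unimodular sublattice $I\simeq I_{2,10}$ with the same orthogonal group \cite{Al}. The algebraic part of $I$ contains $2A_5$. So it is $2A_5$ or the unique integral overlattice, which has index two. Its orthogonal complement is positive definite of rank two, with discriminant group $(\Z/6)^2$ or $(\Z/3)^2$. It is therefore a rescaled square lattice.

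The rotation of this square lattice through $\pi/2$ has order four on the $3$-part of the discriminant group, whose isometry group is dihedral of order eight. On the $2$-part, if present, it is the unique nontrivial isometry. The same is true of the isometries $(x,y)\mapsto\pm(y,-x)$ of $2A_5$. So one of them glues with the rotation to a Hodge isometry of $I$. By the Torelli theorem \cite{BP,Na}, the induced action on $\bar L$ comes from an element of $\Gamma(S)$. We obtain an automorphism which exchanges the two components of $\bar\Delta$ and acts by $-1$ on $H^0(2K_S)$. An involution of $S$ acts trivially on $H^0(2K_S)$, since $X$ has no free action of order four. As $B$ is generated by involutions, no involution exchanges the components.

To identify the group, take isotropic vectors $f_x\in L$, for $x\in\P^1(\F_9)$, with pairwise product $1$. Put $H=\frac13\sum f_x$. Consider the ten roots $G_x=H-2f_x$ and the thirty roots $\sum_{x\in C}f_x-H$, where $C$ runs over the circles of $\P^1(\F_9)$. They form Mukai's configuration, and they bound a polyhedron $P'$ of finite volume with symmetry group $P\Gamma L_2(9)$ \cite[\S6]{KK}. The thirty roots reduce to a system $2A_5$, which spans $\bar H^\perp$. Any two orthogonal systems $A_5$ in $\bar L$ have the same radical. By Witt's theorem, we may therefore assume that this system is $\bar\Delta$.

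The roots having product $0$ or $2$ with $H$ are the $f_x-f_y$ and the $\sum_{x\in C}f_x-H$ with $|C|=4$. Up to sign, they lie in distinct classes different from $\bar H$. So Vinberg's algorithm shows that $P'$ is a chamber for the roots with class in $\bar\Delta\cup\{\bar H\}$. We may assume that it lies in the nef cone. The $G_x$ have pairwise product $2$ and even products with the thirty roots. Hence the stabilizer of the nef cone in $O(L)$ is
\[\langle s_{G_x}\rangle\rtimes P\Gamma L_2(9)=C_2^{*10}\rtimes P\Gamma L_2(9).\]
The only nontrivial isometry of $\bar L$ fixing $\bar\Delta$ pointwise is the reflection in $\bar H$. So $\Aut(S)$ has index two in this stabilizer and contains no $s_{G_x}$.

The intersection of $\Aut(S)$ with $P\Gamma L_2(9)$ has index at most two in the latter. It does not contain $PGL_2(9)$, which has involutions exchanging the components. It does not contain the field automorphism either. The latter has determinant $-1$ and acts as an odd permutation on both components, whereas an element of $\Gamma_0W(S)$ acting in this way has determinant $1$. The intersection is therefore $M_{10}$. Now $\Aut(S)$ acts on the tree of copies of $P'$ in the nef cone and their common facets, with one edge as a fundamental domain. The stabilizer of the facet $G_x$ has index two in $\langle s_{G_x}\rangle\times A\Gamma L_1(9)$ and projects isomorphically to the second factor. This gives the amalgam.
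\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
Let $l\ne0$. Define characters $\G\to\Z/2$ which vanish on $\SS_4$ and $\sigma$ by sending $(\delta,\delta',\beta,\beta')$ to
\[(0,0,1,1),\qquad(0,0,1,0),\qquad(1,1,0,0),\qquad(1,1,1,0).\]
They respect the rows $\{1,3,4,5\}$, $\{1,6,8\}$, $\{2,6,7\}$, $\{4,6\}$ respectively. Together with Theorem~\ref{MT}, this shows that \eqref{hom} is not surjective, except possibly at $(0,1)$ and $(\omega,1+\omega)$. At $(0,1)$, rows 3 and 8 give $(\sigma v)^3=t$, so \eqref{hom} is not injective. At $(\omega,1+\omega)$ the group $\A'$ has order $72$, while the finite subgroups of $\SS_4\ltimes C_2^{*4}$ have order at most $24$.
\end{proof}

\end{document}
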